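\documentclass[reqno, 11pt, letterpaper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\title[Continuum limit for 2D periodic NLS]{An elementary proof of the continuum limit for two-dimensional periodic nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong, Kwak, Nakamura and Yang proved that, for $H^1$ data, the finite difference approximation of the nonlinear Schr\"odinger equation on $\T^2$ converges in $L^2$ at the rate $\sqrt h$, where $h$ is the mesh size. Their argument rests on Strichartz estimates on the lattice that are uniform in $h$. We give a short proof of the full theorem in which the discrete solution is controlled by its mass and energy alone. Dispersion is used once, for the continuous equation, through the fact that a line meets a circle in at most two points.
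\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$, $\lambda=\pm1$ and $F(z)=|z|^{p-1}z$. This note concerns the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_tu+\Delta u-\lambda F(u)=0
\end{equation}
on $\T^2=\R^2/2\pi\Z^2$ and its finite difference approximation. Take a mesh size $h=\frac{\pi}{M}\in(0,1]$ with $M\in\mathbb N$, and put $\T_h^2=h\Z^2/2\pi\Z^2$. The difference operators are
\begin{equation}\label{differences}
\begin{aligned}
D_jf(x)&=\frac{f(x+he_j)-f(x)}{h},\\
\Delta_hf(x)&=\sum_{j=1}^2\frac{f(x+he_j)-2f(x)+f(x-he_j)}{h^2},
\end{aligned}
\end{equation}
and the discrete equation (DNLS) for $u_h:\R\times\T_h^2\to\mathbb C$ reads
\begin{equation}\label{DNLS}
i\partial_tu_h+\Delta_hu_h-\lambda F(u_h)=0.
\end{equation}
Throughout, the nonlinearity is subject to
\begin{equation}\label{assumption}
1<p<\infty\ \textup{ if }\lambda=1,\qquad 1<p<3\ \textup{ if }\lambda=-1.
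\end{equation}
The two equations are compared by means of the following maps, taken from \cite{HKNY}.

\begin{definition}[Discretization and interpolation]
For $x\in\T_h^2$, call $x+[0,h)^2$ the cell of $x$. If $f\in L^1(\T^2)$, then $d_hf(x)$ is the mean of $f$ over the cell of $x$. If $g:\T_h^2\to\mathbb C$, then $p_hg$ is the function on $\T^2$ given by
$$p_hg(x+y)=g(x)+y_1D_1g(x)+y_2D_2g(x),\qquad x\in\T_h^2,\ y\in[0,h)^2.$$
\end{definition}

\begin{definition}[Flows]\label{def:flows}
For $u_0\in H^1(\T^2)$, we write $u(t)=U(t)u_0$ for the global solution of \eqref{NLS} with data $u_0$ (see \cite{B,BGT} and \cite[Appendix B]{HKNY}). It belongs to $C(\R;H^1)$ and conserves the mass $\|u\|_{L^2}^2$ and the energy
$$\tfrac12\|\nabla u\|_{L^2}^2+\tfrac{\lambda}{p+1}\|u\|_{L^{p+1}}^{p+1}.$$
We write $U_h(t)$ for the flow of \eqref{DNLS}. This finite system of ODEs conserves the same two quantities, with $\nabla$ replaced by $(D_1,D_2)$ and the integral by $h^2\sum_x$. In particular, its solutions are global.
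\end{definition}

On the infinite lattice, the limit $h\to0$ was studied by Kirkpatrick, Lenzmann and Staffilani \cite{KLS}, who obtained weak convergence, and by Ignat and Zuazua \cite{IZ}, who obtained rates for schemes modified to restore dispersion. Hong and Yang \cite{HY} proved strong convergence of the unmodified scheme using Strichartz estimates that are uniform in $h$. Hong, Kwak, Nakamura and Yang \cite{HKNY} carried this method over to $\T^2$. It was subsequently adapted to expanding finite lattices \cite{HKY} and to fractional equations on the circle \cite{C1}; see also \cite{C2} for long-time bounds on the circle.

Our purpose is to give a simple proof of the main theorem of \cite{HKNY}.

\begin{theorem}[Continuum limit]\label{main}
Assume \eqref{assumption}, and let $u_0\in H^1(\T^2)$ with $\|u_0\|_{H^1}\le R$. There are constants $A=A(p)$ and $B=B(p,R)$ such that, for every mesh size $h\in(0,1]$ and every $t\in\R$,
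\begin{equation}\label{main estimate}
\|p_hU_h(t)d_hu_0-U(t)u_0\|_{L^2(\T^2)}\le A\sqrt h\,e^{B|t|}\|u_0\|_{H^1(\T^2)}.
\end{equation}
\end{theorem}

In \cite{HKNY} the last factor is the larger quantity $(1+\|u_0\|_{H^1})^p$. There too the constants are independent of $h$ and $t$, while the rate $B$ produced by the proof depends on the size of the data.

The proof in \cite{HKNY} bounds a difference of nonlinearities by the $L^\infty$ norms of \emph{both} solutions. Most of that paper is therefore devoted to a time-averaged $L^\infty$ bound for $u_h$, uniform in $h$. We avoid this bound by expanding around a lattice approximation $v$ of the continuous solution. With $w=u_h-v$, the nonlinear term in the $L^2$ estimate for $w$ satisfies
$$\int|F(v+w)-F(v)||w|\ls\|v\|_{L^\infty}^{p-1}\|w\|_{L^2}^2+\|w\|_{L^{p+1}}^{p+1}.$$
In two dimensions, the Gagliardo--Nirenberg inequality bounds the last term by $\|w\|_{L^2}^2\|w\|_{H_h^1}^{p-1}$, where $H^1_h$ is the discrete $H^1$ norm. The power of $\|w\|_{L^2}$ is exactly two, whatever $p$ is, and the other factor is bounded by energy conservation. Thus Gr\"onwall's inequality applies once $\|v\|_{L^\infty}^{p-1}$ is integrable in time. We take $v=d_he^{h\Delta}u$. Then $\|v\|_{L^\infty}\le\|u\|_{L^\infty}$, and $v$ solves \eqref{DNLS} up to an error of order $\sqrt h$.

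\begin{remark}
$(i)$ The proof needs no Fourier analysis or Strichartz estimate on the lattice, no oscillatory integral, no $X^{s,b}$ space and no bootstrap argument. No estimate from \cite{HKNY} is quoted. From the Cauchy theory of \eqref{NLS} we take only what is stated in Definition \ref{def:flows}, and the space-time bound needed for $u$ is proved below. We do not recover the lattice Strichartz estimates of \cite{HKNY}, which are of independent interest.\\
$(ii)$ The individual tools are known. The Gagliardo--Nirenberg inequality has been combined with conservation laws in error estimates for more regular solutions; see, for example, \cite{WGX,KK}. Smoothing rough data to obtain a rate of convergence is a standard device, used for instance in \cite{IZ}. Lemma \ref{linear} is a crude form of the counting argument of Zygmund \cite{Z} and Bourgain \cite{B}. The use of Strichartz estimates with a loss to control $\|u\|_{L_t^qL_x^\infty}$ follows Burq, G\'erard and Tzvetkov \cite{BGT}, and a version of Proposition \ref{nonlinear} appears in \cite[Appendix B]{HKNY}. The contribution of this note is to show that these tools give the full rate for $H^1$ data with no dispersive information about the scheme.
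\end{remark}

Section \ref{sec:prelim} collects the inequalities on the lattice and the properties of $d_he^{h\Delta}$. Section \ref{sec:bound} gives the time-averaged bound for $u$, and Section \ref{sec:proof} proves Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}

From now on, $u(t)=U(t)u_0$ and $u_h(t)=U_h(t)d_hu_0$, where $\|u_0\|_{H^1}\le R$. The letter $C$ and the constants implicit in $\ls$ depend only on $p$. The letter $K$ denotes constants depending only on $p$ and $R$. Both may change from line to line. We abbreviate $\|\cdot\|_{L^r(\T^2)}$ to $\|\cdot\|_r$.

We use the classical embeddings $H^1(\T^2)\subset L^a(\T^2)$ for $a<\infty$ and $W^{1,r}(\T^2)\subset H^{2-2/r}(\T^2)$ for $1<r<2$, and the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{p+1}^{p+1}\ls\|f\|_2^2\|f\|_{H^1}^{p-1},\qquad f\in H^1(\T^2).
\end{equation}
The map $F$ is $C^1$ on $\mathbb C\simeq\R^2$, and its differential at $z$ has norm $p|z|^{p-1}$. Hence
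\begin{equation}\label{F}
\begin{aligned}
|F(a)-F(b)|&\le p\max(|a|,|b|)^{p-1}|a-b|,\\
|\nabla (F(f))|&\le p|f|^{p-1}|\nabla f|.
\end{aligned}
\end{equation}

\subsection{Lattice functions as step functions}

We identify a function on $\T_h^2$ with the function on $\T^2$ that takes the corresponding constant value on each cell, and call the space of these step functions $V_h$. This identification turns $h^2\sum_x$ into $\int_{\T^2}$ and commutes with $F$. Formulas \eqref{differences} make sense on all of $L^2(\T^2)$. There $\Delta_h$ is self-adjoint, and both $D_j$ and $\Delta_h$ commute with $d_h$, because translations by $he_j$ permute the cells. For $g\in V_h$, set
$$\|g\|_{H_h^1}^2=\|g\|_2^2+\|D_1g\|_2^2+\|D_2g\|_2^2.$$
Jensen's inequality, the bound $\|D_jf\|_2\le\|\partial_jf\|_2$, and Poincar\'e's inequality on each cell give, respectively,
\begin{equation}\label{dh}
\|d_hf\|_r\le\|f\|_r,\qquad\|d_hf\|_{H_h^1}\le\|f\|_{H^1},\qquad\|d_hf-f\|_2\ls h\|f\|_{H^1},
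\end{equation}
where $1\le r\le\infty$. For $g\in V_h$, we have $|p_hg-g|\le h(|D_1g|+|D_2g|)$ pointwise and $h\|D_jg\|_2\le2\|g\|_2$. Therefore
\begin{equation}\label{ph}
\|p_hg-g\|_2\ls h\|g\|_{H_h^1},\qquad\|p_hg\|_2\ls\|g\|_2.
\end{equation}

\begin{lemma}[Gagliardo--Nirenberg inequality on the lattice]\label{discrete GN}
For $g\in V_h$,
$$\|g\|_{p+1}^{p+1}\ls\|g\|_2^2\|g\|_{H_h^1}^{p-1}.$$
\end{lemma}

\begin{proof}
Let $\tilde g(x)=h^{-2}\int_{[0,h)^2}g(x+y)\,dy$. Then
$$\partial_1\tilde g(x)=\frac1h\int_0^hD_1g(x+se_2)\,ds,$$
and similarly for $\partial_2\tilde g$. So $\|\tilde g\|_2\le\|g\|_2$ and $\|\tilde g\|_{H^1}\le\|g\|_{H_h^1}$. On the cell of $x\in\T_h^2$, the function $\tilde g$ is a polynomial of degree at most one in each variable, and $\tilde g(x)=g(x)$. Such polynomials $P$ form a four-dimensional space, so $|P(0)|^{p+1}\ls\int_{[0,1]^2}|P|^{p+1}$. Rescaling and summing over the cells, we get $\|g\|_{p+1}\ls\|\tilde g\|_{p+1}$. Now apply \eqref{GN} to $\tilde g$.
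\end{proof}

\begin{lemma}[Energy bound]\label{energy}
For all $t\in\R$, we have $\|u(t)\|_{H^1}+\|u_h(t)\|_{H_h^1}\le K$.
\end{lemma}

\begin{proof}
Let $y(t)=\|u_h(t)\|_{H_h^1}$. By \eqref{dh} and mass conservation, $y(0)\le R$ and $\|u_h(t)\|_2\le R$. The quantity $y^2+\frac{2\lambda}{p+1}\|u_h\|_{p+1}^{p+1}$ is conserved, so Lemma \ref{discrete GN} gives
$$y^2\le R^2+CR^{p+1}\ \textup{ if }\lambda=1,\qquad y^2\le R^2+CR^2y^{p-1}\ \textup{ if }\lambda=-1.$$
In the second case $p-1<2$. Thus $y\le K$ in both cases. The same argument with \eqref{GN} applies to $u$.
\end{proof}

\subsection{A smoothed discretization}

Define $Q=d_he^{h\Delta}:H^{-1}(\T^2)\to V_h$. This operator smooths at the length scale $\sqrt h$ and then averages over cells.

\begin{lemma}[Properties of $Q$]\label{Q}
For $f\in H^1(\T^2)$,
\begin{gather}
\|Qf\|_\infty\le\|f\|_\infty,\qquad\|Qf\|_{H_h^1}\le\|f\|_{H^1},\label{Q1}\\
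\|Qf-f\|_2+\|\Delta_hQf-Q\Delta f\|_2\ls\sqrt h\,\|f\|_{H^1}.\label{Q2}
\end{gather}
\end{lemma}

\begin{proof}
The heat semigroup is a contraction on $L^\infty$ and on $H^1$, so \eqref{Q1} follows from \eqref{dh}. Next, write
$$Q-1=d_h(e^{h\Delta}-1)+(d_h-1),\qquad\Delta_hQ-Q\Delta=d_h(\Delta_h-\Delta)e^{h\Delta}.$$
By \eqref{dh} and Parseval's identity on $\T^2$, it suffices to bound the symbols of $e^{h\Delta}-1$ and $(\Delta_h-\Delta)e^{h\Delta}$ by $C\sqrt h|k|$ for $k\in\Z^2$. For the first, $1-e^{-h|k|^2}\le\min(1,h|k|^2)\le\sqrt h|k|$. For the second, the inequality $|\theta^2-2(1-\cos\theta)|\le\theta^4$, valid for all real $\theta$, gives
\begin{align*}
\bigg||k|^2-\sum_{j=1}^2\frac{2(1-\cos hk_j)}{h^2}\bigg|e^{-h|k|^2}&\le h^2|k|^4e^{-h|k|^2}\\
&\le\sqrt h|k|\sup_{s\ge0}s^{3/2}e^{-s}.\qedhere
\end{align*}
\end{proof}

\section{Time-averaged bound for NLS}\label{sec:bound}

This section involves only the continuous equation. Fix
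$$q=4p,\qquad\sigma=1-\frac1{2q}.$$
What matters in the next lemma is that $\sigma<1$.

\begin{lemma}[Linear estimate]\label{linear}
We have $\|e^{it\Delta}f\|_{L_t^q([0,1];L^\infty(\T^2))}\ls\|f\|_{H^\sigma}$.
\end{lemma}

\begin{proof}
First let $f=\sum_ka_ke^{ik\cdot x}$, where $\sum_k|a_k|^2=1$ and $a_k=0$ for $|k|>N$, with $N\ge1$. Then
$$(e^{it\Delta}f)^2=\sum_{|m|\le2N}c_m(t)e^{im\cdot x},\qquad c_m(t)=\sum_ka_ka_{m-k}e^{-it(|k|^2+|m-k|^2)}.$$
Given $m\in\Z^2$, $n\in\Z$ and $k_1$, the equation $|k|^2+|m-k|^2=n$ is quadratic in $k_2$. So it has at most $2(2N+1)$ solutions $k\in\Z^2$ with $|k|\le N$. By Parseval's identity in $t$ and the Cauchy--Schwarz inequality,
$$\int_0^{2\pi}|c_m(t)|^2dt\ls N\sum_k|a_k|^2|a_{m-k}|^2.$$
There are $O(N^2)$ values of $m$, and hence
$$\int_0^{2\pi}\|e^{it\Delta}f\|_\infty^4dt\le\int_0^{2\pi}\Big(\sum_m|c_m|\Big)^2dt\ls N^2\sum_m\int_0^{2\pi}|c_m|^2dt\ls N^3.$$
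Also $\|e^{it\Delta}f\|_\infty\le\sum_k|a_k|\ls N$. Since $q\ge4$, the two bounds give
$$\|e^{it\Delta}f\|_{L_t^q([0,1];L^\infty)}\ls N^{1-1/q}.$$
A general $f$ is the sum of its parts $f_N$, $N=1,2,4,\dots$, with frequencies $|k|\le1$ for $N=1$ and $N/2<|k|\le N$ otherwise. They obey $\|f_N\|_2\ls N^{-\sigma}\|f\|_{H^\sigma}$, and the dyadic sum $\sum_NN^{1-1/q-\sigma}=\sum_NN^{-1/(2q)}$ converges.
\end{proof}

\begin{proposition}[Nonlinear estimate]\label{nonlinear}
Let
$$\mu(t)=1+\|u(t)\|_\infty^{p-1},\qquad\Lambda(t)=\int_0^t\mu(s)\,ds.$$
Then, for all $t\ge0$,
$$\Lambda(t)\le1+Kt\qquad\textup{and}\qquad\|u(t)\|_{H^1}\le e^{p\Lambda(t)}\|u_0\|_{H^1}.$$
\end{proposition}

\begin{proof}
Put $\frac1r=\frac12+\frac1{4q}$, so that $2-\frac2r=\sigma$. The Sobolev embeddings, \eqref{F}, H\"older's inequality and Lemma \ref{energy} show that, at every time,
$$\|F(u)\|_{H^\sigma}\ls\|F(u)\|_{W^{1,r}}\ls\big\||u|^{p-1}\big\|_{4q}\|u\|_{H^1}\ls\|u\|_{H^1}^p\le K.$$
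For any $t_0$, Duhamel's formula reads
\begin{equation}\label{Duhamel}
u(t_0+t)=e^{it\Delta}u(t_0)-i\lambda\int_0^te^{it\Delta}\big[e^{-is\Delta}F(u(t_0+s))\big]ds.
\end{equation}
By Minkowski's inequality and Lemma \ref{linear},
$$\|u\|_{L_t^q([t_0,t_0+1];L^\infty)}\ls\|u(t_0)\|_{H^\sigma}+\int_0^1\|F(u(t_0+s))\|_{H^\sigma}ds\le K.$$
As $2(p-1)\le q$, the integral of $\mu^2$ over any unit interval is at most $K$. Thus $\int_0^t\mu^2\le K(1+t)$, and the first claim follows from
$$\Lambda(t)\le\sqrt{Kt(1+t)}\le\tfrac12(Kt+1+t).$$
In particular, $u(t)\in L^\infty$ for almost every $t$. At such times \eqref{F} gives
\begin{equation}\label{FH1}
\|F(u)\|_{H^1}\le p\mu\|u\|_{H^1}.
\end{equation}
Then \eqref{Duhamel} yields $\|u(t)\|_{H^1}\le\|u_0\|_{H^1}+p\int_0^t\mu\|u\|_{H^1}ds$, and Gr\"onwall's inequality proves the second claim.
\end{proof}

\section{Proof of the continuum limit}\label{sec:proof}

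We now prove Theorem \ref{main}. Both equations are invariant under $u(t)\mapsto\overline{u(-t)}$, so we may assume $t\ge0$. Set
$$v=Qu,\qquad w=u_h-v.$$
Since $u\in C^1(\R;H^{-1})$, both functions belong to $C^1(\R;V_h)$.

\subsection{Consistency}

Applying $Q$ to \eqref{NLS}, we find that $i\partial_tv+\Delta_hv-\lambda F(v)=\rho$, where
$$\rho=(\Delta_hQu-Q\Delta u)+\lambda\big(QF(u)-F(u)\big)+\lambda\big(F(u)-F(Qu)\big).$$
We estimate the three terms in $L^2$ for almost every $t$. By \eqref{Q2}, the first is $\ls\sqrt h\|u\|_{H^1}$. By \eqref{Q2} and \eqref{FH1}, the second is $\ls\sqrt h\,\mu\|u\|_{H^1}$. By \eqref{F} and \eqref{Q1}, the third is at most $p\mu\|u-Qu\|_2\ls\sqrt h\,\mu\|u\|_{H^1}$. Moreover,
$$\|w(0)\|_2\le\|d_hu_0-u_0\|_2+\|u_0-Qu_0\|_2\ls\sqrt h\|u_0\|_{H^1}.$$
Using Proposition \ref{nonlinear} and $\Lambda'=\mu$, we obtain
\begin{equation}\label{consistency}
\begin{aligned}
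\|w(0)\|_2+\int_0^t\|\rho\|_2\,ds&\ls\sqrt h\|u_0\|_{H^1}\Big(1+\int_0^t\mu e^{p\Lambda}ds\Big)\\
&\le\sqrt h\,e^{p\Lambda(t)}\|u_0\|_{H^1}.
\end{aligned}
\end{equation}

\subsection{Stability}

The error solves
$$i\partial_tw+\Delta_hw=\lambda\big(F(v+w)-F(v)\big)-\rho.$$
Multiply by $\bar w$, integrate, and take the imaginary part. The term containing $\Delta_h$ drops out, and \eqref{F} gives
$$\frac12\frac d{dt}\|w\|_2^2\le C\|v\|_\infty^{p-1}\|w\|_2^2+C\|w\|_{p+1}^{p+1}+\|\rho\|_2\|w\|_2.$$
By \eqref{Q1} and Lemma \ref{energy}, we have $\|v\|_\infty^{p-1}\le\mu$ and
$$\|w\|_{H_h^1}\le\|u_h\|_{H_h^1}+\|u\|_{H^1}\le K.$$
Hence Lemma \ref{discrete GN} yields $\|w\|_{p+1}^{p+1}\le K\|w\|_2^2$, and so
$$\frac12\frac d{dt}\|w\|_2^2\le(C\mu+K)\|w\|_2^2+\|\rho\|_2\|w\|_2.$$
Gr\"onwall's inequality, applied to $(\|w\|_2^2+\delta)^{1/2}$ with $\delta\downarrow0$, and \eqref{consistency} now give
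\begin{equation}\label{stability}
\begin{aligned}
\|w(t)\|_2&\le e^{C\Lambda(t)+Kt}\Big(\|w(0)\|_2+\int_0^t\|\rho\|_2\,ds\Big)\\
&\ls\sqrt h\,e^{C\Lambda(t)+Kt}\|u_0\|_{H^1}.
\end{aligned}
\end{equation}

\subsection{Conclusion}

Write $p_hu_h-u=p_hw+(p_hv-v)+(v-u)$. By \eqref{ph} and Lemma \ref{Q}, and then by \eqref{stability} and Proposition \ref{nonlinear},
$$\|p_hu_h(t)-u(t)\|_2\ls\|w(t)\|_2+\sqrt h\|u(t)\|_{H^1}\ls\sqrt h\,e^{C\Lambda(t)+Kt}\|u_0\|_{H^1}.$$
Since $\Lambda(t)\le1+Kt$, this is \eqref{main estimate}, with $A$ depending only on $p$ and $B$ only on $p$ and $R$. \qed

\end{document}
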